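\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{A sharp criterion for Landau-stable period-doubled Bloch states in a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which local repulsive interactions allow a Landau-stable condensate to break the translation symmetry of a one-dimensional lattice. This is impossible in every lattice if and only if the critical current of the uniform gas is a nondecreasing function of density. For the Gross-Pitaevskii equation it follows that every bounded stationary state other than a usual Bloch wave has Landau instability, at any lattice depth and interaction strength. Whenever the criterion fails, we construct period-doubled states with neither Landau nor dynamical instability. For the Gross-Pitaevskii equation in a cosine lattice we also prove that all period-doubled states of the lowest band are dynamically unstable at weak interaction, while a dynamically stable one exists at any fixed interaction once the lattice is deep enough.
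\end{abstract}

\maketitle

A Bose-Einstein condensate (BEC) in an optical lattice (OL) is a nonlinear periodic system, and its superflow can be lost through Landau or dynamical instability~\cite{WuNiu}. Besides the usual Bloch waves it has stationary states whose density repeats only after two lattice constants~\cite{Machholm,Seaman}, and period doubling has been seen in shaken lattices~\cite{Gemelke}. In the tight-binding model, period-doubled states with unequal site occupations are Landau unstable, but some are dynamically stable~\cite{Machholm,Morgante}. In the continuum, Yang \emph{et al.}~\cite{Yang} followed two types of these states out of the linear limit, and concluded from numerical spectra that all of them have both instabilities. They asked whether a tailored interaction could stabilize them. Stabilization has been reported with dipolar forces~\cite{Maluckov}, with an interaction of alternating sign~\cite{Dasgupta}, and with spin-orbit coupling~\cite{SOC}. Rigorous results include bifurcation from linear Bloch waves at fixed rational quasi-momenta~\cite{Dohnal} and a sufficient condition for the instability of real standing waves~\cite{Bronski}.

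In this Letter we settle the question of Landau stability for local repulsive interactions. Our main result, Theorems 2 and 3, is a necessary and sufficient condition on the interaction. It involves no small parameter, and it covers all bands, all multiples of the period, and aperiodic states. It proves the Landau part of the conclusion of Ref.~\cite{Yang} and answers the question raised there. We also classify the weakly nonlinear states of the lowest band (Theorem 1). The dynamical part of that conclusion holds for them (Theorem 4), but is false in general (Theorem 5).

We consider stationary states of the dimensionless equation
\begin{equation}\label{gpe}
H\psi+G(\rho)\psi=\mu\psi,\qquad H=-\tfrac12\partial_x^2+V(x),
\end{equation}
where $\rho=|\psi|^2$ and $V$ is continuous with period $d$. The interaction $G$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. We assume $G'>0$, and $\rho G'\to0$ as $\rho\to0$. The current $j={\rm Im}(\psi^*\psi')$ is constant. A usual Bloch wave obeys $\psi(x+d)=e^{ikd}\psi(x)$. A state is period-doubled if $\psi(x+2d)=e^{2ikd}\psi(x)$ and it is not a usual Bloch wave.

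The Gross-Pitaevskii equation (GPE) of Ref.~\cite{Yang} is the case
\begin{equation}\label{model}
G=g\rho,\quad g=\frac c8,\quad V=-\frac v2\cos x,\quad d=2\pi,
\end{equation}
with $c,v>0$ and $\langle\rho\rangle=1$. Here $\langle\cdot\rangle$ is the spatial mean, and we have put the origin at a trough.

We begin with Eq.~(\ref{model}) at small $c$. Let $\varepsilon(k)$ be the lowest linear band and $s=\varepsilon'(1/4)>0$. Let $\varphi=\sum_na_ne^{i(n+1/4)x}$ be its Bloch wave at $k=1/4$, with $\langle|\varphi|^2\rangle=1$. In this basis $H$ is tridiagonal with off-diagonal entries $-v/4$, so all $a_n$ can be taken positive by the Perron-Frobenius theorem. Therefore
\begin{equation}
\alpha=\langle|\varphi|^4\rangle>\beta=\langle\varphi^4\rangle>0 .
\end{equation}
The first inequality is strict because the phase of $\varphi$ is not constant. We put $(\lambda,\gamma)=(-\beta,i)$ for type I and $(\lambda,\gamma)=(\beta,1)$ for type II.

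\textbf{Theorem 1.} \emph{Fix $v>0$. For small $c$ there are two families of solutions, analytic in a real parameter $|b|\le3/4$,}
\begin{align}
\psi&=e^{i(k-\frac14)x}\big[\sqrt{1-b^2}\,\varphi+\gamma b\,\varphi^*+O(g)\big],\nonumber\\
k&=\tfrac14+g(\alpha+\lambda)(1-2b^2)/(2s)+O(g^2),\label{fam}\\
\mu&=\varepsilon(\tfrac14)+g(3\alpha+\lambda)/2+O(g^2).\nonumber
\end{align}
\emph{They are usual Bloch waves at $b=0$ and period-doubled otherwise. Up to a global phase and complex conjugation, there is no other period-doubled state with $\mu\le\varepsilon(1/2)$.}

To prove this, take such a state with $0\le k<1/2$. The bound on $\mu$ bounds its kinetic energy, and hence $\max|\psi|$. The functions
\[
\psi_\pm=\tfrac12\big[\psi(x)\pm e^{-2\pi ik}\psi(x+2\pi)\big]
\]
are nonzero and have quasi-momenta $k$ and $k-1/2$. Each is half the difference of two solutions, so $|(H-\mu)\psi_\pm|\le Cg|\psi_\pm|$. The first gap is open, so $\mu$ lies within $Cg$ of both $\varepsilon(k)$ and $\varepsilon(1/2-k)$. As $\varepsilon$ increases strictly on $[0,1/2]$ and $s>0$, we get $k=1/4+g\kappa$ and $\mu=\varepsilon(1/4)+g\nu$ with bounded $\kappa$ and $\nu$.

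The function $\chi=e^{-ig\kappa x}\psi$ is antiperiodic over $4\pi$. On such functions the kernel of $H-\varepsilon(1/4)$ is spanned by $\varphi$ and $\varphi^*$. We make a Lyapunov-Schmidt reduction, as in Ref.~\cite{Dohnal}, and write $\chi=A\varphi+B\varphi^*+\chi_\perp$. The implicit function theorem fixes $\chi_\perp=O(g)$ as a real-analytic function of $A,B,\kappa,\nu,g$. The remaining equations are $F_1=F_2=0$, where, up to analytic terms of order $g$,
\begin{align}
F_1&=(s\kappa-\nu+\alpha|A|^2+2\alpha|B|^2)A+\beta A^*B^2,\label{cm}\\
F_2&=(-s\kappa-\nu+\alpha|B|^2+2\alpha|A|^2)B+\beta B^*A^2.\nonumber
\end{align}

By conjugation and a choice of phase we may assume $A\ge|B|$. Write $B=b_1+ib_2$. Translation by $2\pi$, combined with a phase, reverses the signs of $B$ and $F_2$. The symmetry $\chi(x)\to\chi(-x)^*$ conjugates $B$, $F_1$ and $F_2$. Hence, exactly in $g$, ${\rm Re}\,F_2=b_1R_1$ and ${\rm Im}\,F_2=b_2R_2$ with analytic $R_{1,2}$, and ${\rm Im}\,F_1$ is divisible by $b_1b_2$. Since $R_1-R_2=2\beta A^2+O(g)\neq0$, we must have $b_1b_2=0$. That is, $B=\gamma b$.

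We are left with ${\rm Re}\,F_1=0$, one of the equations $R_i=0$, and the normalization. At $g=0$ their only solution is
\[
A^2=1-b^2,\quad 2s\kappa=(\alpha+\lambda)(1-2b^2),\quad 2\nu=3\alpha+\lambda,
\]
and it is nondegenerate in $(A,\kappa,\nu)$. The implicit function theorem continues it uniquely, with $A,\kappa,\nu$ even in $b$. At $b=0$ the translation symmetry makes $\psi$ a usual Bloch wave. For $b\ne0$ both $\psi_\pm$ are nonzero. This proves Theorem 1.

We now turn to stability, for general $G$. With $L=H+G(\rho)-\mu$, the second variation of the energy is
\begin{equation}
Q[\xi]=\int\Big\{\xi^*L\xi+2G'(\rho)\big[{\rm Re}(\psi^*\xi)\big]^2\Big\}dx .
\end{equation}
It is half the quadratic form, evaluated on $(\xi,\xi^*)$, of
\begin{equation}
M=\begin{pmatrix}L+\rho G'&G'\psi^2\\ G'\psi^{*2}&L+\rho G'\end{pmatrix}.
\end{equation}
A state is Landau stable if $Q\ge0$ for all compactly supported $\xi$. For a period-doubled state, let $M(q)$ be $M$ acting on pairs with Bloch wave numbers $q\pm k$ on the doubled cell. Landau stability then means $M(q)\ge0$ for all $q$. Dynamical stability means that all eigenvalues of all $\sigma_zM(q)$ are real~\cite{WuNiu,Yang}.

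The decisive quantity is
\begin{equation}
K(\rho)=\rho^3G'(\rho).
\end{equation}
The uniform gas has sound speed $\sqrt{\rho G'}$, so $K$ is the square of its Landau critical current.

\textbf{Theorem 2.} \emph{If $K$ is nondecreasing, then for every periodic $V$ every nonzero, bounded, Landau-stable solution of Eq.~(\ref{gpe}) is a usual Bloch wave without nodes.}

For the GPE, $K=g\rho^3$, so the theorem applies for all $c$ and $v$. It also applies to $G=\rho/(1+\rho)$ and to any sum of positive powers of $\rho$ with positive coefficients. In gas dynamics, $K'\ge0$ is the familiar sign condition on the fundamental derivative~\cite{Thompson}. The proof adapts the principle that convexity makes stable solutions unique~\cite{Dupaigne}. The right variable for this turns out to be $\rho^2$.

Below, $\zeta$ is a cutoff equal to 1 on $[-R,R]$ and vanishing outside $[-2R,2R]$, with $\int\zeta'^2=O(1/R)$.

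Suppose first that $\psi(x_0)=0$. Then $j=0$, $\psi$ can be taken real, and $\psi'(x_0)\neq0$. Let $u$ be real, smooth and compactly supported, with $u(x_0)=1$. For $\xi=i(\zeta\psi\,1_{x>x_0}+tu)$ and large $R$, integration by parts gives
\[
Q[\xi]=\tfrac12\int_{x_0}^\infty\rho\zeta'^2-t\psi'(x_0)+t^2Q[iu].
\]
This is negative for a small $t$ of the right sign and large $R$. So a stable state has no nodes.

The amplitude $f=\sqrt\rho$ then satisfies
\begin{equation}\label{amp}
\tfrac12f''=[V-\mu+h(\rho)]f,\qquad h=G+\frac{j^2}{2\rho^2}.
\end{equation}
So does each translate $\tilde f(x)=f(x\pm d)$. With $r=\tilde f/f$ and $\tilde\rho=\tilde f^2$, it follows that
\begin{equation}\label{ratio}
(\rho r')'=2\rho r\,[h(\tilde\rho)-h(\rho)].
\end{equation}
If $j=0$, we multiply by $\zeta^2(r-1/r)$, as in Ref.~\cite{BO}, and integrate:
\begin{align*}
&2\int\zeta^2(\tilde\rho-\rho)[G(\tilde\rho)-G(\rho)]\\
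&=-\int\zeta^2(\rho+\tilde\rho)\frac{r'^2}{r^2}-2\int\zeta\zeta'(\tilde\rho-\rho)\frac{r'}r\\
&\le\int(\rho+\tilde\rho)\zeta'^2 .
\end{align*}
Letting $R\to\infty$ gives $\tilde\rho=\rho$.

Now let $j\neq0$. Since $\psi$ and $\psi''$ are bounded, so is $\psi'$. The inequality $|j|\le|\psi||\psi'|$ then bounds $\rho$ away from zero. Put $\xi=\psi(\eta+i\theta)$ with real $\eta$ and $\theta$. Using Eq.~(\ref{gpe}),
\begin{align}
Q&=\int\Big[\tfrac12\rho(\eta'^2+\theta'^2)+2j\eta\theta'+2\rho^2G'\eta^2\Big]\nonumber\\
&=J[\eta]+\tfrac12\int\rho\,(\theta'+2j\eta/\rho)^2,\label{QJ}\\
J[\eta]&=\int\Big[\tfrac12\rho\eta'^2+2\rho^2h'(\rho)\eta^2\Big].\nonumber
\end{align}
Given a compactly supported $\eta$, we can solve $\theta'=-2j\eta/\rho$ across its support and then return $\theta$ to zero over a length $R$, at a cost $O(1/R)$. Landau stability is therefore equivalent to $J\ge0$.

The function $\rho^3h'=K-j^2$ is nondecreasing. For either ordering of $\rho$ and $\tilde\rho$ this gives
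\[
h(\tilde\rho)-h(\rho)\ge\rho^3h'(\rho)\int_\rho^{\tilde\rho}\frac{d\sigma}{\sigma^3}
=\tfrac12\rho h'(\rho)(1-r^{-4}).
\]
Introduce the bounded function $w=r^4-1=\tilde\rho^2/\rho^2-1$. Since $(\rho w')'=4r^3(\rho r')'+12\rho r^2r'^2$, Eq.~(\ref{ratio}) yields
\begin{equation}\label{key}
(\rho w')'\ge4\rho^2h'(\rho)\,w+\frac{3\rho w'^2}{4(1+w)} .
\end{equation}
We multiply by $\zeta^2w_+$, where $w_+=\max(w,0)$, and integrate by parts. The result is
\begin{equation}\label{neg}
2J[\zeta w_+]\le\int\rho w_+^2\zeta'^2-\frac34\int\frac{\zeta^2\rho\,w_+w'^2}{1+w}.
\end{equation}
The first term is $O(1/R)$. Stability thus forces $w_+w'^2\equiv0$, so $w_+$ is constant. A positive constant would give $\sup\tilde\rho>\sup\rho$, which is impossible for a translate. Hence $\rho(x\pm d)\le\rho(x)$ for both signs, and $\rho$ has period $d$. So does the phase gradient $j/\rho$, and Theorem 2 is proved.

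For a current-carrying state that breaks the lattice symmetry, Eq.~(\ref{neg}) gives an explicit direction that lowers the energy. The proof compares densities only at the same point $x$, so it remains valid if $G$ also depends on $x$ with period $d$. Modulating a positive scattering length along the lattice therefore cannot remove the instability.

The condition on $K$ cannot be weakened. We say that $K$ has a dip if $K(\rho_0)<\min\{K(\rho_1),K(\rho_2)\}$ for some $0<\rho_1<\rho_0<\rho_2$.

\textbf{Theorem 3.} \emph{If $K$ is not nondecreasing, there is a smooth periodic $V$ for which Eq.~(\ref{gpe}) has a period-doubled state with neither Landau nor dynamical instability. If $K$ has a dip, $V$ can be taken to be a cosine.}

An example with a dip is $G=\frac{51}{50}\rho-\rho^2+\frac13\rho^3$. Here $G'=(1-\rho)^2+\frac1{50}>0$, and $K(1)$ is smaller than both $K(1/2)$ and $K(2)$. A dip lets two subsonic densities carry the same current. We place the denser fluid in every second well, in the way that transition layers are pinned in bistable equations~\cite{AMP}.

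Assume first that there is a dip, and choose $\rho_0$ to minimize $K$ on $I=[\rho_1,\rho_2]$. For $j^2=K(\rho_0)$, $h$ is nondecreasing on $I$ and $h'>0$ at both ends. We take $j^2$ slightly larger. Then $h'(\rho_0)<0$, while $h(\rho_1)<h(\rho)<h(\rho_2)$ still holds inside $I$.

A primitive $\Phi$ of $h$ is thus not convex on $I$. Its convex hull has a straight segment, whose slope we take as $\mu$. So $\Phi-\mu\rho$ attains its minimum on $I$ at two points $\rho_-<\rho_+$, and is strictly larger between them. Consequently $h(\rho_c)>\mu$ at some $\rho_c\in(\rho_-,\rho_+)$. As $\mu$ is the mean of $h$ over this interval, we can choose $\delta>0$ with
\begin{equation}\label{signs}
h(\rho_1)<\mu-\delta,\qquad \min\{h(\rho_c),h(\rho_2)\}>\mu+\delta .
\end{equation}
By avoiding countably many $\delta$, we also arrange that each of $\Phi-(\mu\mp\delta)\rho$ has a unique minimizer on $I$. It is at most $\rho_-$ for the upper sign and at least $\rho_+$ for the lower sign.

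Let $V=\delta\cos(x/\ell)$ and $d=2\pi\ell$. We minimize
\begin{equation}\label{E}
E[f]=\int_0^{2d}\Big[\tfrac12f'^2+\Phi(f^2)+(V-\mu)f^2\Big]dx
\end{equation}
over positive $2d$-periodic $f$, subject to $f^2\in I$ everywhere and $f^2\le\rho_c$ on $[0,d]$. A minimizer exists by weak compactness in $H^1$. We claim that for large $\ell$ every minimizer obeys
\begin{equation}\label{claim}
f(0)^2<\rho_c,\qquad f(d)^2<\rho_c,\qquad f(3d/2)^2>\rho_c .
\end{equation}

Let $x_*$ be one of these three extrema of $V$. Let $W(f)$ be $\Phi(f^2)+[V(x_*)-\mu]f^2$ minus its minimum over $f^2\in I$, and let $f_*$ be its unique zero. The constant $f_*$ satisfies the constraints near $x_*$. Replacing $V$ by $V(x_*)$ on $|x-x_*|\le\sqrt\ell$ changes $E$ by only $O(\ell^{-1/2})$.

Compare $f$ with the function that equals $f_*$ on this interval, apart from linear interpolation over unit length at each end. This shows that $\int(f'^2/2+W)$ over the interval is bounded as $\ell\to\infty$. Hence there are points $x_\pm$ in its two outer quarters with $f(x_\pm)\to f_*$. The same comparison on $[x_-,x_+]$ now gives $\int_{x_-}^{x_+}(f'^2/2+W)\to0$. Since the integrand is at least $|f'|\sqrt{2W}$, we get $f(x_*)\to f_*$. This proves Eq.~(\ref{claim}).

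By Eq.~(\ref{signs}), at every $x$ the potential term in $E$ increases strictly with $f$ near $f^2=\rho_c$ and $\rho_2$, and decreases strictly near $\rho_1$. If $f^2$ reached $\rho_1$ or $\rho_2$, truncating $f$ slightly would lower $E$. The same holds if $f^2$ reached $\rho_c$ in $[0,d]$, since Eq.~(\ref{claim}) keeps the truncation away from the endpoints. So no constraint is active.

Thus $f$ solves Eq.~(\ref{amp}) with nonnegative second variation. For a variation $f\eta$, that second variation is $J[\eta]$ over the doubled cell. The lowest periodic eigenvalue of a periodic Sturm-Liouville operator is the bottom of its spectrum~\cite{Eastham}, so $J\ge0$ on the whole line. The state $\psi=f\exp(ij\int dx/f^2)$ is therefore Landau stable. It is period-doubled because $f(d/2)<f(3d/2)$. It is also dynamically stable: if $\sigma_zM(q)z=\omega z$ with nonreal $\omega$, then $(z,M(q)z)=0$, so $M(q)z=0$, a contradiction.

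Suppose now that $K$ has no dip, but $K(\rho_a)>K(\rho_b)$ for some $\rho_a<\rho_b$. Then $K\le K(\rho_b)$ beyond $\rho_b$, while $K\to0$ at the origin. For large $\Lambda$, the sum $K(\sigma)+K(\Lambda\sigma)$ exceeds $K(\rho_a)$ at $\sigma=\rho_a/\Lambda$ and at $\sigma=\rho_a$. At $\sigma=\Lambda^{-1/2}$ it is at most $K(\rho_b)+o(1)$, so it has a dip.

Choose a smooth 1-periodic $S_0$, with $1\le S_0\le\sqrt\Lambda$, that takes each extreme value on nearly half of its period. The averaged interaction
\[
\bar G(\sigma)=\int_0^1S_0^4\,G(S_0^2\sigma)\,dt
\]
has $\sigma^3\bar G'=\int_0^1K(S_0^2\sigma)\,dt$, which still has a dip. We apply the construction above to $\bar G$. We call the coordinate $y$, the amplitude $a$, and the cosine potential $\bar V(y)$, of period $d$.

Next replace $\bar G$ in Eq.~(\ref{E}) by $S^4G(S^2\sigma)$, where $S(y)=S_0(ny/d)$ with integer $n$. As $n\to\infty$, these functionals converge to the averaged one, uniformly on $H^1$-bounded sets of admissible functions, because such sets are equicontinuous. A subsequence of their minimizers therefore converges uniformly to a minimizer of the averaged problem. For some large $n$, then, Eq.~(\ref{claim}) holds and no constraint is active. This minimizer satisfies
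\[
\frac{a_{yy}}{2a}=\bar V-\mu+S^4G(S^2a^2)+\frac{j^2}{2a^4}
\]
and has nonnegative second variation.

Finally put $dx=S^2dy$ and $f=Sa$, so that $f_{xx}=S_{xx}a+a_{yy}/S^3$. Then $f$ solves Eq.~(\ref{amp}) with the original $G$ and
\[
V=\mu+\frac{S_{xx}}{2S}+\frac{\bar V-\mu}{S^4}.
\]
This potential is smooth with period $\int_0^dS^2dy$, and $f$ repeats only after twice that length. The second variation is
\[
\int\Big\{\tfrac12a^2\eta_y^2+2\big[K(S^2a^2)-j^2\big]\frac{\eta^2}{a^2}\Big\}dy=J[\eta].
\]
Both kinds of stability follow as before, which completes the proof of Theorem 3.

For dynamical instability we return to the GPE, Eq.~(\ref{model}).

\textbf{Theorem 4.} \emph{Fix $v>0$. For all sufficiently small $c>0$, every period-doubled state with $\mu\le\varepsilon(1/2)$ is dynamically unstable. Its growth rate is at least $Cc|b|$, with $C>0$ depending only on $v$.}

The rates found below vanish as $b\to0$, so the ends of the period-doubled bands need a uniform argument. Take a state from Theorem 1 and set $q=gp$. At $g=0$ the operator $\sigma_zM(q)$ is self-adjoint and has an isolated fourfold eigenvalue zero. By analytic perturbation theory~\cite{Kato}, this splits into four eigenvalues $g\omega$. The $\omega$ are the roots of a monic quartic $P(\omega,p,b,g)$ with analytic coefficients.

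At $g=0$, $P$ is the characteristic polynomial of the first-order matrix. That matrix is the linearization of $iD_+A=F_1$, $iD_-B=F_2$, where $D_\pm$ acts on a perturbation as $-i(\omega\mp sp)$. For $b\neq0$, let $n_{1,2}$ be the changes of $|A|^2$ and $|B|^2$, and $\theta_{1,2}$ the changes of the two phases. Equation~(\ref{cm}) gives
\begin{align*}
D_+n_1&=-D_-n_2=4\lambda A^2b^2(\theta_2-\theta_1),\\
D_+\theta_1&=-\alpha n_1-(2\alpha+\lambda)n_2,\\
D_-\theta_2&=-\alpha n_2-(2\alpha+\lambda)n_1 .
\end{align*}
With $X=\omega^2-s^2p^2$, the determinant is
\begin{equation}\label{P0}
P|_{g=0}=X^2-8\lambda A^2b^2\big[(\alpha+\lambda)X-2\alpha s^2p^2\big].
\end{equation}

We show that for every small $g$ the Taylor series of $P$ in $(\omega,p,b)$ starts at degree four. The spectrum at $q$ is invariant under $\omega\to\omega^*$, and $\omega\to-\omega^*$ maps it to the spectrum at $-q$. So $P$ is even under $(\omega,p)\to(-\omega,-p)$. It is even in $b$ by lattice translation. The only possible terms of lower degree are thus a constant, a multiple of $b^2$, and a quadratic form in $(\omega,p)$. The zero mode $(\psi,-\psi^*)$ gives $P(0,0,b,g)=0$, which removes the first two.

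At $b=0$ the state is a usual Bloch wave. The problem then separates into the lattice wave numbers $q$ and $q+1/2$, and $P$ is a product of two factors, each even in $(\omega,p)$. The first factor vanishes at the origin because of the same zero mode. The second does so because $(\partial_b\psi,\partial_b\psi^*)$ is also a zero mode, $k$ and $\mu$ being even in $b$. This removes the quadratic form.

Consequently $b^{-4}P(b\omega,bp,b,g)$ is a monic quartic whose coefficients are continuous up to and including $b=0$. At $g=0$ it equals
\[
X^2-8\lambda A^2\big[(\alpha+\lambda)X-2\alpha s^2p^2\big],\quad \tfrac7{16}\le A^2\le1 .
\]
For type I and $p=0$, it has the roots $\omega^2=-8\beta(\alpha-\beta)A^2<0$. For type II and $p=2\alpha/s$, its discriminant in $X$ is
\[
64\beta A^2\big[\beta(\alpha+\beta)^2A^2-4\alpha^3\big]<0 .
\]
In both cases a root stays a fixed distance from the real axis for all $|b|\le3/4$. This persists for small $g$, and Theorem 4 follows.

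Unlike the Landau instability, the dynamical one is not universal. The next result carries over to the continuum the stability found in the tight-binding model~\cite{Machholm,Morgante}.

\textbf{Theorem 5.} \emph{Fix $c>0$. For all sufficiently large $v$, the GPE has a dynamically stable period-doubled state of type II with $k=1/4$.}

Add $v/2$ to $V$, so that $V\ge0$, and let $\Omega=\sqrt{v/2}$. Let $\psi$ be the positive minimizer of the GPE energy on $(-2\pi,2\pi)$ with $\psi(\pm2\pi)=0$ and $\int\psi^2=4\pi$. It is unique by convexity in $\rho$, and hence even. Odd reflection at its nodes extends it to a solution with $\psi(x+4\pi)=-\psi(x)$, peaked on every second trough.

We use the harmonic approximation~\cite{Simon} in the following form. On the doubled cell, for large $\Omega$ and uniformly in the Bloch condition, $H-\Omega/2$ has two eigenvalues of order $O(1)$, and all others exceed $\Omega/2$. Up to $o(1)$, the two low states span the same space as $e_0$ and $e_1$. These are the normalized oscillator ground states at $x=0$ and $2\pi$, cut off inside their wells, and their energies are $\Omega/2+O(1)$. With Dirichlet conditions at $\pm2\pi$, only the low state $e_0$ remains. Define
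\[
U=4\pi g\int e_0^4\simeq g\sqrt{8\pi\Omega},\qquad 1\ll U\ll\Omega .
\]

Comparison with the trial function $\sqrt{4\pi}e_0$ gives $(\psi,(H-\Omega/2)\psi)=O(U)$. The difference $u=\psi-\sqrt{4\pi}e_0$ therefore has $\|u\|=o(1)$ and $\|u'\|^2=O(\Omega)$. Thus $\max u^2\le2\|u\|\|u'\|=o(U)$. Using this in the same comparison improves the first bound to $o(U)$. Uniformly on the cell, we obtain
\[
g\psi^2=4\pi ge_0^2+o(U),\qquad \mu=\Omega/2+U+o(U).
\]

So $L$ differs from $H-\Omega/2$ by a bounded term of size $O(U)$. Its two lowest eigenvalues are $-U+o(U)$ and $o(U)$, and the rest exceed $\Omega/4$. As $L\psi=0$, the second antiperiodic eigenvalue of $L$ is exactly zero. That eigenvalue is the bottom of the second band~\cite{Eastham}. Hence $L$ has exactly one negative eigenvalue for each Bloch condition. Since $M\ge{\rm diag}(L,L)$, each $M(q)$ has at most two negative eigenvalues.

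Likewise, $\sigma_zM(q)$ is an $O(U)$ perturbation of the self-adjoint operator $\sigma_z(H-\Omega/2)$. The spectral projection on its four low eigenvalues changes by $O(U/\Omega)$. On that subspace $\sigma_zM(q)/U$ converges, uniformly in $q$, to
\[
\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\oplus\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\]
where the blocks belong to $e_0$ and $e_1$. The first block is nilpotent. There are thus two simple eigenvalues $\mp U+o(U)$, with eigenvectors $z_1=(e_1,0)+o(1)$ and $z_2=(0,e_1)+o(1)$. They are real because $(z_i,\sigma_zz_i)\neq0$. Both modes have negative energy, $(z_i,Mz_i)=-U+o(U)$.

We finish with the usual count of negative-energy modes~\cite{KKS}. Eigenvectors with $\omega_1^*\neq\omega_2$ are $M$-orthogonal. So $z_1$ and $z_2$ span a plane on which $M$ is negative, and $M\ge0$ on its $M$-orthogonal complement. An eigenvector $z$ with a nonreal eigenvalue would lie in this complement and have $(z,Mz)=0$. By the Cauchy-Schwarz inequality it would be $M$-orthogonal to the complement as well as to the plane. Then $Mz=0$, a contradiction. This proves Theorem 5.

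In conclusion, a local repulsive interaction admits Landau-stable period-doubled states in some one-dimensional lattice exactly when its critical current decreases with density somewhere. Otherwise, and in particular for the GPE, every bounded Landau-stable state is a usual Bloch wave. Dynamical instability of period-doubled GPE states is the rule in the lowest band at weak interaction, but it can be avoided in deep lattices. We have not located the boundary between these two regimes. Our stability statements concern the second variation and the linear spectrum, and the long-time nonlinear evolution of the stable states remains to be studied.

\begin{thebibliography}{99}
\bibitem{WuNiu} B. Wu and Q. Niu, Phys. Rev. A \textbf{64}, 061603(R) (2001); New J. Phys. \textbf{5}, 104 (2003).
\bibitem{Machholm} M. Machholm, A. Nicolin, C. J. Pethick, and H. Smith, Phys. Rev. A \textbf{69}, 043604 (2004).
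\bibitem{Seaman} B. T. Seaman, L. D. Carr, and M. J. Holland, Phys. Rev. A \textbf{72}, 033602 (2005).
\bibitem{Gemelke} N. Gemelke \emph{et al.}, Phys. Rev. Lett. \textbf{95}, 170404 (2005).
\bibitem{Morgante} A. M. Morgante, M. Johansson, G. Kopidakis, and S. Aubry, Physica D \textbf{162}, 53 (2002).
\bibitem{Yang} B. Yang, P. Tang, X. Guo, X. Chen, B. Wu, and X. Zhou, arXiv:1805.09724.
\bibitem{Maluckov} A. Maluckov \emph{et al.}, Phys. Rev. Lett. \textbf{108}, 140402 (2012).
\bibitem{Dasgupta} R. Dasgupta, B. P. Venkatesh, and G. Watanabe, arXiv:1603.07486.
\bibitem{SOC} \emph{Stabilizing period-doubled density waves by spin-orbit coupling in Bose-Einstein condensates in optical lattices}, arXiv:2406.05466.
\bibitem{Dohnal} T. Dohnal and H. Uecker, arXiv:1409.4199.
\bibitem{Bronski} J. C. Bronski and Z. Rapti, arXiv:cond-mat/0504304; arXiv:nlin/0504052.
\bibitem{Thompson} P. A. Thompson, Phys. Fluids \textbf{14}, 1843 (1971).
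\bibitem{Dupaigne} L. Dupaigne, \emph{Stable Solutions of Elliptic Partial Differential Equations} (CRC Press, 2011).
\bibitem{BO} H. Brezis and L. Oswald, Nonlinear Anal. \textbf{10}, 55 (1986).
\bibitem{AMP} S. B. Angenent, J. Mallet-Paret, and L. A. Peletier, J. Differential Equations \textbf{67}, 212 (1987).
\bibitem{Eastham} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, 1973).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976).
\bibitem{Simon} B. Simon, Ann. Inst. H. Poincar\'e A \textbf{38}, 295 (1983).
\bibitem{KKS} T. Kapitula, P. G. Kevrekidis, and B. Sandstede, Physica D \textbf{195}, 263 (2004).
\end{thebibliography}

\end{document}
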